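\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{qnn}{Question}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\CP{\mathbb{CP}^2}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Si{\Sigma}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\sub{\subseteq}
\newcommand\wo{\setminus}
\newcommand\dd{\partial}
\newcommand\inj{\hookrightarrow}
\newcommand\Vol{\operatorname{Vol}}

\title[Two-Dimensional Sets that Carry Volume]{Two-Dimensional Sets that Carry Symplectic Volume and Determine a Four-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

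\begin{document}

\begin{abstract}
We show that in dimension four the volume constraint, and every other obstruction to packing a ball by balls, is carried by compact sets of Hausdorff dimension two. For every integer $m\geq4$ we construct such a set $X_m$ in the ball of capacity $m$. If neighborhoods of $X_{m_1},\ldots,X_{m_N}$, however thin, embed disjointly into the ball of integer capacity $R$, then the balls of capacities $m_i-3$ embed disjointly into the ball of capacity $R-3$. It follows that a concave toric domain embeds into a convex one as soon as all its two-dimensional subsets do. We also prove that every closed symplectic four-manifold with rational symplectic class contains a two-dimensional set that embeds into no other minimal closed symplectic four-manifold.
\end{abstract}

\maketitle

\section{Motivation and results}\label{sec:main}

J.~Swoboda and F.~Ziltener \cite{SZ} found that Gromov's non-squeezing theorem survives, up to a factor of $2$, when the ball is replaced by a suitable subset of half its dimension. Their work is directed at the following problem.

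\begin{qnn}[A]
Which symplectic properties of a manifold can be read off from an arbitrarily thin neighborhood of a subset of low dimension?
\end{qnn}

Non-squeezing concerns the area of surfaces, so it is plausible that a small set can detect it. One would not expect the same of volume, since a small set has neighborhoods of arbitrarily small volume. We show that in dimension four, sets of dimension two do detect volume. They also decide the classical embedding problems, and they can determine a closed manifold completely.

As in \cite{SZ}, a subset $X$ of a symplectic manifold \emph{embeds} into a symplectic manifold $M$ iff some open neighborhood of $X$ admits a symplectic embedding into $M$. In this case we write $X\inj M$. We call a set \emph{two-dimensional} iff it is compact and has Hausdorff dimension at most $2$. Let $B(a)\sub\R^4$ be the open ball of radius $\sqrt{a/\pi}$, and let $\CP(a)$ be the projective plane in which a line has area $a$. The complement of a line in $\CP(a)$ is $B(a)$. Our first main result is the following.

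\begin{thm}[Small sets that pack like balls]\label{thm:pack}
For every integer $m\geq4$ there exists a two-dimensional set $X_m\sub B(m)$, such that the following holds. Let $N,R\in\N$ and $m_1,\ldots,m_N\geq4$. If the disjoint union $X_{m_1}\sqcup\cdots\sqcup X_{m_N}$ embeds into $B(R)$, or merely into $\CP(R)$, then
\[B(m_1-3)\sqcup\cdots\sqcup B(m_N-3)\inj B(R-3).\]
\end{thm}

The loss in this result does not depend on $N$ or $R$. For example, $N$ disjoint copies of $X_m$ embed into $B(R)$ if $9\leq N\leq R^2/m^2$, by P.~Biran's theorem on full packings \cite{BiPack}. By Theorem \ref{thm:pack} they embed only if
\begin{equation}\label{eq:N}N\leq\frac{(R-3)^2}{(m-3)^2}.\end{equation}
Thus for large $m$ the null set $X_m$ takes up almost as much room as the ball around it.

Letting $m$ tend to infinity removes the loss. To state the consequence, we associate with $\Om\sub[0,\infty)^2$ the interior of the set
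\[\big\{z\in\C^2\,\big|\,(\pi|z_1|^2,\pi|z_2|^2)\in\Om\big\}.\]
Suppose that $\Om$ is the region under the graph of a continuous non-increasing function $f\colon[0,a]\to[0,\infty)$ that is positive on $[0,a)$. We obtain a \emph{concave toric domain} if $f$ is convex and $f(a)=0$, and a \emph{convex toric domain} if $f$ is concave. Ellipsoids are of both kinds, and polydiscs are convex.

\begin{cor}[Volume and embeddings]\label{cor:emb}
Let $U,V\sub\R^4$ be open sets, with $V$ bounded. Assume that every two-dimensional subset of $U$ embeds into $V$. Then the following hold.
\begin{itemize}
\item[(i)] $\Vol(U)\leq\Vol(\overline V)$.
\item[(ii)] If $U$ is a concave and $V$ a convex toric domain, then $U\inj V$.
\end{itemize}
\end{cor}

In particular, the embedding function of D.~McDuff and F.~Schlenk \cite{MSch}, including its Fibonacci staircase, is computed by two-dimensional subsets of ellipsoids. The dimension cannot be lowered. Indeed, if $X\sub\R^4$ has vanishing two-dimensional Hausdorff measure, then the proof of \cite[Proposition 4]{SZ}, applied in both factors of $\R^2\times\R^2$, embeds $X$ into an arbitrarily small polydisc.

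The set $X_m$ consists of the isotropic skeleton of the complement of $m$ lines in $\CP$, together with finitely many discs. To prove Theorem \ref{thm:pack} we pass a holomorphic curve of high degree through many points near the embedded skeleta. We then cut out the part of the curve that lies near them. The discs force each remaining piece to account for at least one unit of area, and the genus of the curve forces the number of pieces to be large.

\medskip
Our second main result answers Question (A) for closed manifolds. An \emph{exceptional sphere} is an embedded symplectic sphere of self-intersection $-1$. A manifold without such spheres is called \emph{minimal}.

\begin{thm}[A small set that determines the manifold]\label{thm:closed}
Let $(K,\om)$ be a closed connected symplectic four-manifold, such that $[\om]$ is a multiple of an integral class, and let $\eps>0$. Then there exists a two-dimensional set $X\sub K$ with the following property. If $X$ embeds into a closed connected symplectic four-manifold $M$ that has no exceptional sphere of area less than $\eps$, then $M$ is symplectomorphic to $K$.
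\end{thm}

The hypothesis on $M$ holds if $M$ is minimal. For $\eps\leq1$ it also holds if the symplectic class of $M$ is integral. It cannot be dropped, since we may blow up a small ball in $K\wo X$.

These results suggest the following question, which we leave open.

\begin{qnn}[B]
Let $U,V\sub\R^4$ be bounded starshaped domains, such that every two-dimensional subset of $U$ embeds into $V$. Does $\theta U$ embed into $V$ for every $\theta\in(0,1)$?
\end{qnn}

\section{Remarks and related work}

\subsection*{About Theorem \ref{thm:pack} and Corollary \ref{cor:emb}}
The closest earlier result is \cite[Theorem 1]{SZ}. It provides an $n$-dimensional subset of the closed ball of capacity $2$ in $\R^{2n}$ that does not embed into the cylinder of capacity $1$. From that article we take the idea of attaching discs to an isotropic set, in order to fix its periods under all embeddings. Unlike that result, ours are confined to dimension four, since they use holomorphic curves of high genus. Y.~Guggisberg and F.~Ziltener \cite{GZ} proved that bounded, countably $n$-rectifiable subsets of $\R^{2n}$ of vanishing $n$-dimensional measure can be squeezed arbitrarily.

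The rigidity of isotropic skeleta was discovered by Biran \cite{BiBar}, who showed that they meet every large ball. See also \cite{TV}. Their complements are flexible. For example, E.~Opshtein and F.~Schlenk \cite{OS} embedded the complement of a product of fine grids in a polydisc into a thin cylinder. Theorem \ref{thm:pack} is a counterpart of such results, since it recovers the packing obstructions from a neighborhood of a skeleton and some discs.

L.~Polterovich and E.~Shelukhin \cite{PS} bounded the number of disjoint Hamiltonian images of certain tori in $S^2\times S^2$. On the other hand, R.~Hind and E.~Opshtein \cite{HO} moved every product torus with areas $1$ and $x\geq2$ into any ball of capacity greater than $3$. So such a torus does not remember the volume of its polydisc. R.~Hind and E.~Kerman \cite{HK} asked how many disjoint integral tori a given manifold can contain. See also \cite{Fa}. The torus corresponds to $m=3$ in our construction, and for this value our estimate gives no bound on $N$.

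Theorem \ref{thm:pack} has the following dynamical application. Let $R\geq m$ be an integer and $\phi$ a symplectomorphism of $\CP(R)$. By \eqref{eq:N} we have
\[\phi^k(X_m)\cap X_m\neq\emptyset\quad\textrm{for some }1\leq k\leq\frac{(R-3)^2}{(m-3)^2}.\]
For large $m$ this is nearly the return time that Poincar\'e's volume argument gives for the ball $B(m)$. In contrast, F.~Bro\'ci\'c and E.~Shelukhin \cite{BS} showed that in dimension at least six a Lagrangian torus need not return at all.

\subsection*{About the proof of Theorem \ref{thm:pack}}
Curves through many points are the source of the classical packing obstructions \cite{Gr,Hu2}. K.~Cieliebak and K.~Mohnke \cite{CM} bounded the minimal area of a Lagrangian torus by counting the pieces of a broken sphere. M.~McLean \cite{McL} compressed a whole affine variety into a Liouville domain, and used J.~Fish's compactness theorem to recover algebraic curves. We combine these ideas. The additional point is that each point constraint near the skeleton uses up the unit of genus that it makes available. This is why the estimate is uniform in the degree of the curve.

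\subsection*{About Theorem \ref{thm:closed}}
The proof rests on Biran's decomposition \cite{BiBar}, in the generality provided by S.~Donaldson and E.~Giroux, and on the theory of ruled surfaces due to F.~Lalonde and D.~McDuff \cite{Mc1,LM}. J.~Coffey \cite{Co} used the ruled surface associated with such a decomposition to study the symplectomorphism group of $K$. Here the ambient manifold is unknown, and we recover it from the germ along $X$.

\section{Background and proofs of the results of section \ref{sec:main}}

\subsection{Background}
By a \emph{curve} in an almost complex manifold we mean a holomorphic map from a compact, possibly disconnected Riemann surface that is non-constant on each component. We call it \emph{closed} iff its domain has no boundary. The \emph{genus} of a disconnected surface is the sum of the genera of its components. A \emph{simple curve} is a closed curve that has a connected domain and is not a multiple cover. We use the following three results.

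\begin{thm}[M.~Gromov \cite{Gr}, C.~Taubes \cite{Ta}]\label{thm:exist}
Let $J$ be a compatible almost complex structure on $\CP$ and $d\in\N$. Then any $d(d+3)/2$ points lie on a closed curve of degree $d$ and genus at most $(d-1)(d-2)/2$.
\end{thm}

For generic data there is an embedded connected such curve. The general case follows by Gromov compactness, after normalizing the limit and discarding its constant components.

\begin{thm}[Packing criterion \cite{Hu1,Mc3}]\label{thm:crit}
The union $B(a_1)\sqcup\cdots\sqcup B(a_N)$ embeds into $B(b)$ if and only if $\sum_ia_ie_i\leq bd$ for all non-negative integers $d,e_1,\ldots,e_N$ satisfying
\begin{equation}\label{eq:de}\sum_ie_i(e_i+1)\leq d(d+3).\end{equation}
\end{thm}

\begin{thm}[J.~Fish {\cite[Theorem A]{Fi}}]\label{thm:Fish}
Let $W$ be a compact almost Hermitian manifold with boundary. Consider a sequence of curves in $W$, with boundaries in $\dd W$, whose areas and genera are bounded. Then there exist a subsequence and arbitrarily small numbers $r>0$, such that the parts of the curves at distance at least $r$ from $\dd W$ Gromov converge to a nodal curve with boundary.
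\end{thm}

\subsection{Proof of Theorem \ref{thm:pack} (Small sets that pack like balls)}
We first construct $X_m$. Let $m\geq4$. We choose linear forms $\ell_1,\ldots,\ell_m$ on $\C^3$, any three of which are linearly independent. Let $D\sub\CP$ be the union of the corresponding lines, and let $J_0$ be the standard complex structure. On $Y_m:=\CP\wo D$ we consider the function
\[\rho:=-\frac1{4\pi}\sum_{j=1}^m\log\frac{|\ell_j(z)|^2}{|z|^2}.\]
It is proper, bounded below, and strictly plurisubharmonic. Near a point of $D$ there are holomorphic coordinates in which $\rho$ differs from $-\frac1{2\pi}\log|w_1|$ or from $-\frac1{2\pi}\log|w_1w_2|$ by a smooth function. Hence there are constants $\rho_0$ and $c_0>0$, such that
\begin{equation}\label{eq:grad}|\nabla\rho|^2\geq c_0e^{2\pi\rho}\quad\textrm{on }\{\rho\geq\rho_0\}.\end{equation}
We make $\rho$ a Morse function by a $C^2$-small perturbation supported in $\{\rho<\rho_0\}$, and define
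\[\lam:=-d\rho\circ J_0,\qquad\om:=d\lam.\]
The form $\om$ extends to a K\"ahler form on $\CP$. Before the perturbation it is the form of $\CP(m)$. By Moser's argument we may therefore identify the complement of the line $\{\ell_m=0\}$ with $B(m)$, so that $Y_m\sub B(m)$. The integral of $\lam$ over a shrinking positive meridian of $D$ tends to $-1$. Hence Stokes' theorem gives
\begin{equation}\label{eq:res}\int_\sigma\om-\int_{\dd\sigma}\lam=\sigma\cdot D\in\Z,\end{equation}
for every integral $2$-chain $\sigma$ in $\CP$ with boundary in $Y_m$.

Let $\psi_t\colon Y_m\to Y_m$, $t\geq0$, be the flow of $-\nabla\rho$ for the K\"ahler metric of $\om$. Since $\om(\nabla\rho,\cdot)=\lam$, we have $\psi_t^*\lam=e^{-t}\lam$.

\begin{lemma}\label{le:X}
There exists a two-dimensional set $X_m\sub B(m)$, such that the following holds for every open neighborhood $U$ of $X_m$ and all large $t$. We have $\psi_t(Y_m)\sub U$, and every integral $1$-cycle in $\psi_t(Y_m)$ is a boundary in $U$.
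\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:X}]
The compact sets $\psi_t(\{\rho\leq\rho_0\})$ decrease with $t$. Their intersection $\Lam$ is the union of the stable manifolds of the finitely many zeros of $\nabla\rho$. These manifolds have dimension at most $2$, because $\rho$ is strictly plurisubharmonic. By \eqref{eq:grad} the flow carries all of $Y_m$ into $\{\rho\leq\rho_0\}$ within the time $e^{-2\pi\rho_0}/(2\pi c_0)$. Hence every neighborhood of $\Lam$ contains $\psi_t(Y_m)$ for large $t$.

We choose finitely many smooth loops $\gamma_j$ that generate $H_1(Y_m;\Z)$, and smooth maps of the disc into $B(m)$ that extend them. Let $\Delta_j$ be the images of these maps. We define
\[X_m:=\Lam\cup\bigcup_j\Big(\Delta_j\cup\bigcup_{t\geq0}\psi_t(\gamma_j)\Big).\]
This set is compact, since the loops $\psi_t(\gamma_j)$ approach $\Lam$ as $t\to\infty$. It is a finite union of smooth images of manifolds of dimension at most $2$, and hence two-dimensional. The loops $\psi_t(\gamma_j)$ generate $H_1(\psi_t(Y_m);\Z)$ and bound discs in $X_m$. This proves Lemma \ref{le:X}.
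\end{proof}

Theorem \ref{thm:pack} will follow from the next inequality.

\begin{prop}\label{prop:ineq}
Let $R\in\N$, and assume that $\bigsqcup_iX_{m_i}\inj\CP(R)$. Then for all non-negative integers $d,e_1,\ldots,e_N$ satisfying \eqref{eq:de} we have
\[\sum_i(m_i-3)e_i\leq(R-3)d.\]
\end{prop}

For its proof we need to know that curves in $Y_m$ through many points have complicated topology.

\begin{lemma}\label{le:generic}
Let $x_1,\ldots,x_k\in Y_m$ be distinct points. There exists an $\om$-compatible almost complex structure $J$ on $\CP$ that equals $J_0$ near $D$ and has the following property. Let $v\colon S\to\CP$ be a simple $J$-curve of degree $e$ and genus $h$, whose image contains $\kappa\geq1$ of the points. Then the number $s:=|v^{-1}(D)|$ is finite, and
\begin{equation}\label{eq:generic}h+s-1\geq\kappa+(m-3)e,\qquad\kappa\leq\frac{e(e+3)}2.\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:generic}]
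We surround each $x_j$ by a small open spherical shell whose closure avoids $D$ and the given points. Let $O$ be the union of these shells. We consider compatible structures $J$ that equal $J_0$ outside $O$. A curve $v$ as in the statement cannot stay in a small ball, and therefore it maps some injective point into $O$. It is not contained in $D$. Hence it meets $D$ in finitely many points, with positive multiplicities that add up to $me$.

We mark these $s$ points, and one preimage of each of the $\kappa$ given points. Simple curves of degree $e$ and genus $h$ with $s+\kappa$ marked points form a moduli space of expected dimension
\[2(3e+h-1+s+\kappa).\]
Prescribing the images of the last $\kappa$ marked points is a condition of codimension $4\kappa$. At the first $s$ marked points we require contact with the lines of at least the orders that $v$ has. Near every point of $D$ the lines are coordinate axes. This requirement therefore defines a submanifold of codimension $2me$ in the space of holomorphic jets at the marked points. So the constrained moduli space has expected dimension
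\begin{equation}\label{eq:dim}2\big(h+s-1-(m-3)e-\kappa\big).\end{equation}

We check that, on the universal moduli space of simple curves meeting $O$, evaluation of the jets of any order $l$ at the marked points is a submersion. For this we may keep the domain fixed. Near the marked points the linearized operator $D_v$ is the Dolbeault operator, since $J=J_0$ near their images. Hence $D_v$ induces a real Cauchy--Riemann operator on
\[v^*T\CP\otimes\mathcal O(-\Delta),\]
where $\Delta$ is $l+1$ times the sum of the marked points. Together with the variations of $J$ supported in $O$, this operator is surjective. Indeed, as in \cite[Section 3.2]{MSa}, an element of the cokernel vanishes near an injective point in $v^{-1}(O)$, and hence everywhere, by unique continuation.

Now we extend given holomorphic $l$-jets to a section $\xi$ of $v^*T\CP$ that is holomorphic near the marked points. Then $D_v\xi$ vanishes near these points. By the above surjectivity we can cancel it by a variation of $J$ and a section that vanishes to order $l+1$ at the marked points. This yields a tangent vector to the universal moduli space with the given jets.

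There are only countably many types of constraints. By the Sard--Smale theorem, for generic $J$ all the constrained moduli spaces are manifolds of the expected dimension. (For the setup in arbitrary genus see \cite[Section 2.1]{We}.) Hence \eqref{eq:dim} is non-negative, which is the first inequality in \eqref{eq:generic}. The second one follows from the first, using $s\leq me$ and the adjunction inequality $h\leq(e-1)(e-2)/2$. This proves Lemma \ref{le:generic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
We may assume that $d\geq1$. We denote
\[(M,\om_M):=\CP(R),\qquad g:=\frac{(d-1)(d-2)}2,\qquad k:=\frac{d(d+3)}2.\]
Let $\phi_i\colon U_i\to M$ be symplectic embeddings with disjoint images, where $U_i\sub B(m_i)$ is an open neighborhood of $X_{m_i}$. We choose $t$ so large that Lemma \ref{le:X} applies for every $i$, and put $c:=e^{-t}$. By means of the maps $\phi_i\circ\psi_t$ we identify
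\[Y:=Y_{m_1}\sqcup\cdots\sqcup Y_{m_N}\]
with an open subset of $M$. Then $\rho$, $\lam$, and $J_0$ are defined on $Y$, and there we have $\om_M=c\,d\lam$. We write $W_T:=\{\rho\leq T\}\sub Y$.

\begin{claim}\label{claim:int}
For every integral $2$-chain $\sigma$ in $M$ with boundary in $Y$, the number
\[n(\sigma):=\int_\sigma\om_M-c\int_{\dd\sigma}\lam\]
is an integer.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:int}]
We write $\dd\sigma=\sum_i\phi_i\psi_t(\beta_i)$, where $\beta_i$ is a $1$-cycle in $Y_{m_i}$. By Lemma \ref{le:X} there are $2$-chains $\sigma_i$ in $U_i$ with $\dd\sigma_i=\psi_t(\beta_i)$. By \eqref{eq:res} the numbers
\[n(\phi_i(\sigma_i))=\int_{\sigma_i}\om-\int_{\psi_t(\beta_i)}\lam\]
are integers. The chain $\sigma-\sum_i\phi_i(\sigma_i)$ is a cycle, so its area lies in $R\Z$. Claim \ref{claim:int} follows.
\end{proof}

For a compact oriented surface $P$ we define
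\[\delta(P):=\operatorname{genus}(P)+|\pi_0(\dd P)|-|\pi_0(P)|.\]

\begin{claim}\label{claim:count}
Let $\tau>\rho_0$, and let $J'$ be an $\om_M$-compatible structure on $M$ that equals $J_0$ near $\dd W_\tau$. Let $u\colon C\to M$ be a closed $J'$-curve of degree $d$ and genus at most $g$ that is transverse to $\dd W_\tau$. Then
\[Rd\geq1-g+\delta\big(u^{-1}(W_\tau)\big).\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:count}]
Let $P:=u^{-1}(W_\tau)$, and let $Q$ be the closure of $C\wo P$. The equality $\chi(C)=\chi(P)+\chi(Q)$ gives
\[|\pi_0(Q)|=|\pi_0(C)|-\operatorname{genus}(C)+\delta(P)+\operatorname{genus}(Q)\geq1-g+\delta(P).\]
Let $j$ be the complex structure of $C$. If $\nu$ is a vector that points out of $P$, such that $j\nu$ is tangent to $\dd P$, then $j\nu$ is positively oriented, and
\[\lam\big(du(j\nu)\big)=d\rho\big(du(\nu)\big)>0.\]
Hence $u^*\lam$ is negative along $\dd Q$. It follows that $n(u|_{Q'})>0$ for every component $Q'$ of $Q$. By Claim \ref{claim:int} each of these numbers is at least $1$. By Stokes' theorem their sum is
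\[\int_Qu^*\om_M+c\int_{\dd P}u^*\lam=\int_Cu^*\om_M=Rd.\]
So $Rd\geq|\pi_0(Q)|$. This proves Claim \ref{claim:count}.
\end{proof}

By \eqref{eq:de} there are integers $k_i\geq e_i(e_i+1)/2$ with $\sum_ik_i=k$. We choose $k_i$ distinct points in $Y_{m_i}$ and apply Lemma \ref{le:generic}. This gives a structure $J$ on the disjoint union $\overline Y$ of the $N$ projective planes that compactify $Y$. From now on $D$ stands for $\overline Y\wo Y$.

For $T\in\N$ we choose an $\om_M$-compatible structure $J_T$ on $M$ that equals $J$ on $W_T$. Theorem \ref{thm:exist} provides a closed $J_T$-curve $u_T$ of degree $d$ and genus at most $g$ through the $k$ chosen points.

\begin{claim}\label{claim:limit}
There exist simple $J$-curves $v_j\colon S_j\to\overline Y$, $j=1,\ldots,r$, not contained in $D$, whose images together contain the chosen points, and numbers $\tau,T$ with the following properties. Claim \ref{claim:count} applies to $\tau$, $J_T$, and $u_T$, and
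\[\delta\big(u_T^{-1}(W_\tau)\big)\geq\sum_j(h_j+s_j-1),\]
where $h_j$ is the genus of $S_j$ and $s_j:=|v_j^{-1}(D)|$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:limit}]
The part of $u_T$ in $W_T$ has genus at most $g$ and $d\lam$-area at most $Rd/c$. By Sard's theorem we can exhaust $Y$ by sublevel sets of $\rho$ whose boundaries are transverse to all $u_T$. We apply Theorem \ref{thm:Fish} to each of them and pass to a diagonal subsequence. The curves then Gromov converge over each member of some exhaustion of $Y$ by compact domains.

Let $Z\sub Y$ be the set of limit points of their images. Over each of these domains it is the image of the limit curve. So $Z$ is closed in $Y$, contains the chosen points, has finite area, and is locally a finite union of non-constant $J$-holomorphic discs. Near $D$ we have $J=J_0$, and $Z$ is analytic there. By E.~Bishop's theorem \cite{Bis}, a pure-dimensional analytic set of finite volume in the complement of a divisor has analytic closure. Hence the closure of $Z$ in $\overline Y$ is locally a finite union of holomorphic discs as well. Its normalization consists of finitely many simple curves $v_j\colon S_j\to\overline Y$ with distinct images, none of which lies in $D$.

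Near a point of $v_j^{-1}(D)$ the function $\rho\circ v_j$ is the sum of a smooth function and a positive multiple of $-\log|\zeta|$, where $\zeta$ is a local coordinate. Hence every large $\tau$ is a regular value of $\rho\circ v_j$, and the surface
\[S_j^\tau:=v_j^{-1}(W_\tau)\]
is connected, of genus $h_j$, with $s_j$ boundary circles. We take such a $\tau>\rho_0$, so large that $J=J_0$ on $\{\rho\geq\tau-1\}$.

Let $u_\infty$ be the limit curve over a domain that contains $W_{\tau+1}$. We increase $\tau$ slightly, so that $\dd W_\tau$ contains no image of a node, of a constant component, or of a critical point of a non-constant component. Then $u_\infty$ is transverse to $\dd W_\tau$, and the convergence is smooth near this hypersurface. For large $T$ in our subsequence it follows that $u_T$ is transverse to $\dd W_\tau$. Moreover, $P:=u_T^{-1}(W_\tau)$ arises from the nodal surface $u_\infty^{-1}(W_\tau)$ by replacing the nodes with tubes.

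For every $j$, some component $P_j$ of the normalization of $u_\infty^{-1}(W_\tau)$ is a branched cover of $S_j^\tau$. Hence $P_j$ has genus at least $h_j$ and at least $s_j$ boundary circles. The components $P_j$ are distinct. Consider a component $P'$ of $P$, and let $I$ be the set of all $j$ for which $P_j$ enters into $P'$. If $I\neq\emptyset$ then
\[\delta(P')\geq\sum_{j\in I}(h_j+s_j)-1\geq\sum_{j\in I}(h_j+s_j-1).\]
If $I=\emptyset$ then $\delta(P')\geq0$, since $\om_M$ is exact on $Y$, so that $\dd P'\neq\emptyset$. Summing over $P'$ proves Claim \ref{claim:limit}.
\end{proof}

We have $s_j\geq1$ for every $j$. Therefore, the inequality of Claim \ref{claim:limit} remains true if we discard the curves that miss the chosen points. Let $E_i$ be the sum of the degrees of the remaining curves in the $i$-th projective plane. Combining Claims \ref{claim:count} and \ref{claim:limit} with the first inequality in \eqref{eq:generic}, we obtain
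\[Rd\geq1-g+k+\sum_i(m_i-3)E_i=3d+\sum_i(m_i-3)E_i.\]
The function $e\mapsto e(e+3)/2$ is superadditive. Hence the second inequality in \eqref{eq:generic} gives
\[\frac{E_i(E_i+3)}2\geq k_i\geq\frac{e_i(e_i+1)}2>\frac{(e_i-1)(e_i+2)}2.\]
It follows that $E_i\geq e_i$. This proves Proposition \ref{prop:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pack}]
We take the sets $X_m$ of Lemma \ref{le:X}. Since $B(R)\sub\CP(R)$, Proposition \ref{prop:ineq} applies to either target. With $d=e_1=1$ and all other $e_i=0$, it shows that $R\geq4$. The theorem now follows from Proposition \ref{prop:ineq} and Theorem \ref{thm:crit}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:emb} (Volume and embeddings)}
Both parts are based on the following.

\begin{lemma}\label{le:replace}
Let $U$ and $V$ be as in Corollary \ref{cor:emb}. Assume that
\begin{equation}\label{eq:weights}\bigsqcup_{i=1}^pB(a_i)\inj U,\qquad V\sqcup\bigsqcup_{i=p+1}^NB(a_i)\inj B(b).\end{equation}
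Then $\bigsqcup_{i=1}^NB(a_i)\inj B(b)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:replace}]
We multiply all symplectic forms by a large number $q$, and put $m_i:=\lfloor qa_i\rfloor$ and $R:=\lceil qb\rceil$. Then the $i$-th ball contains a copy of $X_{m_i}$. The first $p$ copies form a two-dimensional subset of $U$, which embeds into $V$ by hypothesis. Hence all $N$ copies embed disjointly into $B(R)$. We divide the inequality of Proposition \ref{prop:ineq} by $q$ and let $q\to\infty$. This gives $\sum_ia_ie_i\leq bd$ whenever \eqref{eq:de} holds. Lemma \ref{le:replace} now follows from Theorem \ref{thm:crit}.
\end{proof}

We also need the following result.

\begin{thm}[D.~Cristofaro-Gardiner \cite{CG}]\label{thm:CG}
Let $U$ be a concave and $V$ a convex toric domain.
\begin{itemize}
\item[(a)] Suppose that both come from polygons with rational vertices. Then their weight expansions give numbers $a_1,\ldots,a_N,b$ satisfying \eqref{eq:weights}, such that $U\inj V$ if and only if $\bigsqcup_{i=1}^NB(a_i)\inj B(b)$.
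\item[(b)] In general, $U\inj V$ if and only if each ECH capacity of $U$ is at most that of $V$. In particular, if $\theta U\inj V$ for all $\theta\in(0,1)$ then $U\inj V$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:emb}]
We prove {\bf(i)}. We choose $b$ such that $\overline V\sub B(b)$. Consider finitely many disjoint round balls in $U$, and finitely many disjoint round balls in $B(b)\wo\overline V$. By Lemma \ref{le:replace} their total volume is at most that of $B(b)$. Taking the supremum and using Vitali's covering theorem, we obtain
\[\Vol(U)+\Vol\big(B(b)\wo\overline V\big)\leq\Vol(B(b)).\]
This proves (i).

We prove {\bf(ii)}. Let $\theta\in(0,1)$. We choose a concave domain $U'$ and a convex domain $V'$, both given by rational polygons, such that
\[\theta U\sub U'\sub U,\qquad V\sub V'\sub\theta^{-1}V.\]
Every two-dimensional subset of $U'$ embeds into $V'$. By Lemma \ref{le:replace} and Theorem \ref{thm:CG}(a) we have $U'\inj V'$, and hence $\theta^2U\inj V$. Now Theorem \ref{thm:CG}(b) implies (ii). This proves Corollary \ref{cor:emb}.
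\end{proof}

\subsection{Proof of Theorem \ref{thm:closed} (A small set that determines the manifold)}
The idea is to remove a neighborhood of a skeleton from both $K$ and $M$, and to show that the two remainders close up to the same ruled surface. We need the following two results.

\begin{thm}[S.~Donaldson \cite{Do}, E.~Giroux {\cite[Theorem 2]{Gi}}]\label{thm:Giroux}
Let $(K,\om)$ be a closed connected symplectic four-manifold with $[\om]$ integral. For every large $k\in\N$ there is a Weinstein domain $(W,\lam)$ with the following properties. The Reeb flow on $\dd W$ is a free circle action of period $1/k$. Collapsing its orbits turns $W$ into $(K,\om)$, and $\dd W$ into a connected symplectic surface $\Si$ that is Poincar\'e dual to $k[\om]$.
\end{thm}

\begin{lemma}[Inflation \cite{LM,Mc2}]\label{le:infl}
Let $\eta_t$, $t\in[0,1]$, be a path of symplectic forms on a four-manifold. Let $\Si$ be a closed connected surface with $\Si\cdot\Si\geq0$ that is symplectic for every $\eta_t$. Then there is a path of closed two-forms $\tau_t$, Poincar\'e dual to $\Si$ and supported in a given neighborhood of $\Si$, such that $\eta_t+\kappa\tau_t$ is symplectic for all $\kappa\geq0$.
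\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
After rescaling the forms and $\eps$, we may assume that $[\om]$ is integral. We apply Theorem \ref{thm:Giroux} with $k>1/\eps$. The skeleton $\Lam$ of $W$ is a compact union of finitely many cells of dimension at most $2$. The Liouville flow identifies $W\wo\Lam$ with $(0,1]\times\dd W$, in such a way that $\lam=s\,\lam|_{\dd W}$, where $s$ is the first coordinate. This exhibits $K\wo\Lam$ as a bundle $\pi\colon K\wo\Lam\to\Si$ of open symplectic discs of area $1/k$. We choose $p\in\Si$ and define the two-dimensional set
\[X:=\Lam\cup\Si\cup\pi^{-1}(p).\]

Let $M$ be as in the theorem, and let $\phi$ be a symplectic embedding of a neighborhood of $X$ into $M$. We write $W_r:=\Lam\cup\{s\leq r\}$, and choose $r\in(0,\frac12)$ so that $\phi$ is defined on $W_{2r}$. We remove the interior of $W_r$ from $K$, and its image from $M$. Collapsing the Reeb orbits on the two boundaries gives closed connected symplectic manifolds $(K',\om_0)$ and $(M',\om')$.

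The map $\pi$ makes $K'$ a sphere bundle, whose fibers have area $f<\eps$. It has two disjoint symplectic sections, namely $\Si$ and the collapsed boundary $\Si_\infty$. Let $F$ be the fiber over $p$. The map $\phi$ induces a symplectic embedding $\phi'$ of a neighborhood of $\Si\cup\Si_\infty\cup F$ into $M'$. We denote the images of these three surfaces by the same letters.

\begin{claim}\label{claim:ruled}
There is a compatible structure $J$ on $M'$, for which $\Si$ and $\Si_\infty$ are holomorphic, and the holomorphic spheres in the class $[F]$ are the fibers of a sphere bundle with sections $\Si$ and $\Si_\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:ruled}]
In $K'$ the two sections are symplectically orthogonal to the fibers. So some compatible structure on $K'$ makes the sections and all fibers holomorphic. Let $G$ be the union of thin closed tubes around the sections and the fibers over a small closed disc $\Delta$ around $p$. We transport the structure to $\phi'(G)$ and extend it generically to $M'$. Then every simple sphere that is not contained in $\phi'(G)$ is regular, and hence has first Chern number at least $1$.

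Suppose that a stable sphere in the class $[F]$ is reducible or multiply covered. Let $C_i$ be its distinct underlying simple spheres. We have $C_i\cdot F\geq0$ and $F\cdot F=0$, and therefore $C_i\cdot F=0$. Since $C_i$ has area less than $f$, it is not one of the fibers over $\Delta$. Hence it is disjoint from all of them. The rest of $\phi'(G)$ has vanishing second homology, so $C_i$ is not contained in $\phi'(G)$. Thus $c_1(C_i)\geq1$.

We have $c_1(F)=2$, and $[F]$ is primitive, since $F\cdot\Si_\infty=1$. It follows that $[F]=[C_1]+[C_2]$, where $C_1$ and $C_2$ are distinct, intersect, and have Chern number $1$. Hence
\[C_i\cdot C_i=-C_1\cdot C_2\leq-1.\]
By the adjunction formula both are exceptional spheres. Neither of them is $\Si_\infty$. By positivity of intersections, one of them is therefore disjoint from $\Si_\infty$. This sphere lies in $M$ and has area less than $\eps$, which contradicts our hypothesis.

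So the moduli space of spheres in the class $[F]$ is compact. Its elements are embedded, pairwise disjoint, and automatically regular. As in \cite{Mc1}, they foliate an open and closed subset of $M'$, and hence all of $M'$. Each of them meets $\Si$ and $\Si_\infty$ once and transversely. This proves Claim \ref{claim:ruled}.
\end{proof}

\begin{claim}\label{claim:iso}
There is a symplectomorphism $\Phi\colon K'\to M'$ that agrees with $\phi'$ near $\Si_\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:iso}]
We regard $\Si_\infty$ as the base of both sphere bundles. By Smale's theorem on the diffeomorphisms of $S^2$, each bundle is the fiberwise one-point compactification of the normal bundle of $\Si_\infty$, with $\Si$ as the added section. Hence there is a fiber-preserving diffeomorphism $\Psi\colon K'\to M'$ that maps $\Si$ to $\Si$, and that agrees with $\phi'$ on $\Si_\infty$ and on its normal bundle.

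We put $\om_1:=\Psi^*\om'$. The forms $\om_0$ and $\om_1$ are positive on the fibers and on $\Si$, and they define the same orientation. They restrict to the same form $\sigma$ on $\Si_\infty$. Let $b:=\int_{\Si_\infty}\sigma$. Evaluating on the basis $[F],[\Si_\infty]$ of $H_2(K')$, we see that both forms are Poincar\'e dual to
\begin{equation}\label{eq:class}f[\Si]+b[F].\end{equation}

The forms $\om_0+\mu\pi^*\sigma$ and $\om_1+\mu\pi^*\sigma$ are symplectic for all $\mu\geq0$. For large $\mu$, so are all convex combinations of these two forms. Hence there is a path of symplectic forms from $\om_0$ to $\om_1$ of the shape
\[\eta_t=(1-\alpha(t))\om_0+\alpha(t)\om_1+\mu(t)\pi^*\sigma,\]
where $0\leq\alpha\leq1$, $\mu\geq0$, and $\mu(0)=\mu(1)=0$. The surface $\Si$ is symplectic for every $\eta_t$, and $\Si\cdot\Si=k^2[\om]^2>0$. We choose $\tau_t$ as in Lemma \ref{le:infl}, supported away from $\Si_\infty$, and define
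\[\zeta_t:=\frac{\eta_t+\mu(t)f\tau_t}{1+\mu(t)}.\]
These symplectic forms connect $\om_0$ to $\om_1$. Since $\pi^*\sigma$ is dual to $b[F]$, they are all dual to the class \eqref{eq:class}. They all restrict to $\sigma$ on $\Si_\infty$.

We write $\dot\zeta_t=d\beta_t$. The restriction of $\beta_t$ to $\Si_\infty$ is closed. We subtract its pullback under $\pi$, and then the differential of a suitable function vanishing on $\Si_\infty$. In this way we achieve that $\beta_t$ vanishes at every point of $\Si_\infty$. Moser's isotopy then fixes $\Si_\infty$ pointwise. Composing its end with $\Psi$, we obtain a symplectomorphism $\Phi_0\colon K'\to M'$.

The germ $\Phi_0^{-1}\circ\phi'$ fixes $\Si_\infty$ pointwise, and its action on the normal bundle is homotopic to the identity. By the parametric symplectic neighborhood theorem it is isotopic to the identity through symplectic germs that fix $\Si_\infty$ pointwise. The generating vector field vanishes along $\Si_\infty$, so it is Hamiltonian on a tubular neighborhood. Cutting off the Hamiltonian, we extend the germ to a symplectomorphism $\chi$ of $K'$. The map $\Phi:=\Phi_0\circ\chi$ has the required properties. This proves Claim \ref{claim:iso}.
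\end{proof}

We have $K'\wo\Si_\infty=K\wo W_r$ and $M'\wo\Si_\infty=M\wo\phi(W_r)$. By Claim \ref{claim:iso} the map that equals $\phi$ on $W_r$ and $\Phi$ on $K\wo W_r$ is a symplectomorphism from $K$ to $M$. This proves Theorem \ref{thm:closed}.
\end{proof}

\begin{thebibliography}{MSch}

\bibitem[Bi1]{BiPack} P.~Biran, \emph{Symplectic packing in dimension 4}, Geom.~Funct.~Anal.~{\bf 7} (1997), 420--437.

\bibitem[Bi2]{BiBar} P.~Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom.~Funct.~Anal.~{\bf 11} (2001), 407--464.

\bibitem[Bis]{Bis} E.~Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math.~J.~{\bf 11} (1964), 289--304.

\bibitem[BS]{BS} F.~Bro\'ci\'c and E.~Shelukhin, \emph{A counterexample to Lagrangian Poincar\'e recurrence}, arXiv:2409.14225.

\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent.~Math.~{\bf 212} (2018), 213--295.

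\bibitem[Co]{Co} J.~Coffey, \emph{Symplectomorphism groups and isotropic skeletons}, Geom.~Topol.~{\bf 9} (2005), 935--970.

\bibitem[CG]{CG} D.~Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, J.~Differential Geom.~{\bf 112} (2019), 199--232.

\bibitem[Do]{Do} S.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J.~Differential Geom.~{\bf 44} (1996), 666--705.

\bibitem[Fa]{Fa} S.~Faisal, \emph{Packing integral Lagrangian tori}, arXiv:2612.00357.

\bibitem[Fi]{Fi} J.~Fish, \emph{Target-local Gromov compactness}, Geom.~Topol.~{\bf 15} (2011), 765--826.

\bibitem[Gi]{Gi} E.~Giroux, \emph{Remarks on Donaldson's symplectic submanifolds}, Pure Appl.~Math.~Q.~{\bf 13} (2017), 369--388.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudoholomorphic curves in symplectic manifolds}, Invent.~Math.~{\bf 82} (1985), 307--347.

\bibitem[GZ]{GZ} Y.~Guggisberg and F.~Ziltener, \emph{Instantaneous Hamiltonian displaceability and arbitrary symplectic squeezability for critically negligible sets}, arXiv:2408.17444.

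\bibitem[HK]{HK} R.~Hind and E.~Kerman, \emph{Packing Lagrangian tori}, Geom.~Topol.~{\bf 28} (2024), 2207--2257.

\bibitem[HO]{HO} R.~Hind and E.~Opshtein, \emph{Squeezing Lagrangian tori in dimension 4}, Comment.~Math.~Helv.~{\bf 95} (2020), 535--567.

\bibitem[Hu1]{Hu1} M.~Hutchings, \emph{Recent progress on symplectic embedding problems in four dimensions}, Proc.~Natl.~Acad.~Sci.~USA {\bf 108} (2011), 8093--8099.

\bibitem[Hu2]{Hu2} M.~Hutchings, \emph{An elementary alternative to ECH capacities}, Proc.~Natl.~Acad.~Sci.~USA {\bf 119} (2022), e2203090119.

\bibitem[LM]{LM} F.~Lalonde and D.~McDuff, \emph{The classification of ruled symplectic 4-manifolds}, Math.~Res.~Lett.~{\bf 3} (1996), 769--778.

\bibitem[Mc1]{Mc1} D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J.~Amer.~Math.~Soc.~{\bf 3} (1990), 679--712.

\bibitem[Mc2]{Mc2} D.~McDuff, \emph{From symplectic deformation to isotopy}, in \emph{Topics in symplectic 4-manifolds}, International Press, 1998, 85--99.

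\bibitem[Mc3]{Mc3} D.~McDuff, \emph{The Hofer conjecture on embedding symplectic ellipsoids}, J.~Differential Geom.~{\bf 88} (2011), 519--532.

\bibitem[MSa]{MSa} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, American Mathematical Society, 2012.

\bibitem[MSch]{MSch} D.~McDuff and F.~Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann.~of Math.~{\bf 175} (2012), 1191--1282.

\bibitem[McL]{McL} M.~McLean, \emph{Symplectic invariance of uniruled affine varieties and log Kodaira dimension}, Duke Math.~J.~{\bf 163} (2014), 1929--1964.

\bibitem[OS]{OS} E.~Opshtein and F.~Schlenk, \emph{Liouville polarizations and the rigidity of their Lagrangian skeleta in dimension 4}, arXiv:2407.09408.

\bibitem[PS]{PS} L.~Polterovich and E.~Shelukhin, \emph{Lagrangian configurations and Hamiltonian maps}, Compos.~Math.~{\bf 159} (2023), 2483--2520.

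\bibitem[SZ]{SZ} J.~Swoboda and F.~Ziltener, \emph{A symplectically non-squeezable small set and the regular coisotropic capacity}, J.~Symplectic Geom.~{\bf 11} (2013), 509--523.

\bibitem[Ta]{Ta} C.~Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension 4}, J.~Differential Geom.~{\bf 44} (1996), 818--893.

\bibitem[TV]{TV} D.~Tonkonog and U.~Varolgunes, \emph{Super-rigidity of certain skeleta using relative symplectic cohomology}, arXiv:2003.07486.

\bibitem[We]{We} C.~Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Mathematics {\bf 2216}, Springer, 2018.

\end{thebibliography}
\end{document}
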